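# A short proof of Hisamoto's theorem on spectral measures of test configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hisamoto proved that the spectral measures of a normal test configuration converge to $(\dot\varphi_t)_*\mathrm{MA}(\varphi_t)$ for every $t\ge0$, where $\varphi_t$ is the associated geodesic ray. We give a short proof that compares tails and first moments. It uses neither the geodesic equation nor any regularity theory for the ray. It applies, at every time $t$, to every linearly bounded multiplicative filtration.

## 1. Introduction

Let $L$ be an ample line bundle on a connected projective manifold $X$ of dimension $n$. Put $R_k=H^0(X,L^k)$, $N_k=\dim R_k$ and $V=(L^n)$, so that $N_k\sim Vk^n/n!$. We write metrics on $L$ as $e^{-u}$ and call $u$ a weight. We set $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\mathrm{MA}(u)=(dd^cu)^n$. Fix a smooth weight $\varphi$ with $\omega=dd^c\varphi>0$. A weight $u$ is called bounded if the function $u-\varphi$ is bounded.

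A *filtration* is a decreasing, left-continuous family of subspaces $\mathcal F^aR_k\subset R_k$, for $a\in\mathbb R$ and $k\ge1$, such that for some constant $A$
$$
\mathcal F^aR_k\cdot\mathcal F^{a'}R_{k'}\subset\mathcal F^{a+a'}R_{k+k'},\qquad \mathcal F^{-Ak}R_k=R_k,\qquad \mathcal F^{Ak}R_k=0 .
$$
Its *spectral measures* $\mu_k$ are defined by
$$
\mu_k([\lambda,\infty))=T_k(\lambda):=\frac{n!}{k^n}\dim\mathcal F^{k\lambda}R_k .
$$
Following Ross and Witt Nyström [RWN], set
$$
\psi_{\lambda,k}=\max\Big\{\tfrac1k\log|s|^2:\ s\in\mathcal F^{k\lambda}R_k,\ |s|^2\le e^{k\varphi}\text{ on }X\Big\},
$$
$$
\psi_\lambda=\Big(\sup_k\psi_{\lambda,k}\Big)^*,\qquad 
\varphi_t=\Big(\sup_{\lambda\in\mathbb R}(\psi_\lambda+t\lambda)\Big)^*\quad(t\ge0).
$$
Here $*$ is upper semicontinuous regularization. We write $\dot\varphi_t$ for the right derivative in $t$. These are the definitions used in [H1]. For a test configuration, $\varphi_t$ is the Phong–Sturm geodesic ray up to a linear function of $t$ [RWN], but we will not need this.

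**Theorem 1.** *For every filtration and every $t\ge0$, the measures $\mu_k$ converge weakly to $(\dot\varphi_t)_*\mathrm{MA}(\varphi_t)$. In particular, the latter measure depends on neither $t$ nor $\varphi$.*

**Corollary 2** (Hisamoto [H1, Theorem 1.1], for normal $\mathcal X$). *Let $(\mathcal X,\mathcal L)$ be a test configuration for $(X,L)$, with ray $\varphi_t$. Let $H^0(\mathcal X_0,\mathcal L_0^k)=\bigoplus_aH_{k,a}$ be the weight decomposition. Then for every $t\ge0$,*
$$
\lim_{k\to\infty}\frac{n!}{k^n}\sum_a(\dim H_{k,a})\,\delta_{a/k}=(\dot\varphi_t)_*\mathrm{MA}(\varphi_t).
$$

### Previous results

Witt Nyström [WN] conjectured Corollary 2 and proved it for product configurations. Berndtsson [Bn] had proved the analogue for geodesic segments. I know of three routes to the general case.

- Hisamoto [H1] combines Okounkov bodies, his volume formula for graded linear series [H2], and the maximality of $\psi_\lambda$ from [RWN]. He reduces to $t=0$ by the $C^{1,\alpha}$ regularity theorem of Phong and Sturm [PS] and Berndtsson's conservation law [Bn].
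- Yao [Y] finds the limit of the push-forward measures as $t\to\infty$, for a wider class of rays, by equivariant Riemann–Roch. Regularity and the conservation law then give the statement at finite times.
- Finski [F1, Theorem 5.4] proves the case $t=0$ of Theorem 1 for all filtrations, using his theory of submultiplicative norms and the quantization of Mabuchi geodesics. He gives a local refinement in [F2] and treats big line bundles in [F3]. For test configurations, one again reaches $t>0$ through [PS] and [Bn].

### What is new

The proof below uses none of these results. Its inputs are the four classical facts of Section 2, none of which concerns filtrations, test configurations or geodesics. All times $t\ge0$ are treated together. The regularity theorem and the conservation law are replaced by multiplying two sections (Step 4). To my knowledge, Theorem 1 is also new as a statement when $t>0$ and the filtration is not finitely generated.

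The proof is organized around the compact contact sets and their volumes,
$$
K_\lambda=\{\psi_\lambda=\varphi\},\qquad T(\lambda)=\int_{K_\lambda}\omega^n .
$$
After shifting all measures to $[0,\infty)$, we show that both sides of Theorem 1 have tails at most $T$ and first moment at least $\int_0^\infty T$. Both therefore have tail $T$.

Several ideas are borrowed. Step 1 follows Berman [Bm]. The telescoping sum in Step 2 is modelled on [RWN]. Lemma 3 is a special case of a theorem of Di Nezza and Trapani [DT], and we prove it directly. Step 3 is a form of the classical relation between energy slopes and total weights (see [Do]). Perturbing $\varphi$ and comparing energies, as in Step 4, is in the spirit of [BB].

## 2. Classical facts

**(A) Plurisubharmonic (psh) functions** [BT, GZ]. The regularized supremum of a family of psh functions that is locally bounded above is psh, and it equals the supremum almost everywhere. An inequality between psh functions that holds almost everywhere holds everywhere. A family of psh functions on a ball that are uniformly bounded above and vanish at the centre is relatively compact in $L^1_{\rm loc}$. On locally bounded psh functions, $\mathrm{MA}$ is weakly continuous along decreasing sequences. For a bounded psh weight $u$, the measure $\mathrm{MA}(u)$ has mass $V$.

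**(B) The Aubin–Mabuchi energy** [BB, BBGZ, GZ]. For bounded psh weights put
$$
E(u)=\frac1{n+1}\sum_{j=0}^n\int_X(u-\varphi)\,(dd^cu)^j\wedge\omega^{n-j}.
$$
Differences $E(u)-E(v)$ do not depend on $\varphi$, and
$$
\int_X(u-v)\,\mathrm{MA}(u)\ \le\ E(u)-E(v)\ \le\ \int_X(u-v)\,\mathrm{MA}(v).\tag{1}
$$
In particular $E$ is nondecreasing. If $u_j$ increases to $u$ almost everywhere, then $E(u_j)\to E(u)$. If $\Phi$ is a smooth psh weight on the pull-back of $L$ to $X\times\mathbb C$, then
$$
dd^c_z\,E(\Phi(\cdot,z))=\frac1{n+1}\int_X(dd^c\Phi)^{n+1},\tag{2}
$$
where the right side is a fibre integral.

**(C) The leading term of the Bergman kernel** [T, Z]. Give $R_k$ the norm $\|s\|^2=V^{-1}\int_X|s|^2e^{-k\varphi}\omega^n$. If $(s_i)$ is an orthonormal basis, then $N_k^{-1}\sum_i|s_i|^2e^{-k\varphi}\to1$ uniformly on $X$.

**(D) Degree** [M]. A projective variety $Y\subset\mathbb P^N$ of dimension $r$ satisfies $\int_Y\omega_{FS}^r=\deg Y$. The part of degree $q$ of its homogeneous coordinate ring has dimension asymptotic to $(\deg Y)\,q^r/r!$.

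## 3. Proof of Theorem 1

Replacing $\mathcal F^aR_k$ by $\mathcal F^{a-ck}R_k$ translates $\mu_k$ by $c$ and adds $ct$ to $\varphi_t$. We may therefore assume that
$$
\mathcal F^kR_k=R_k,\qquad\mathcal F^{Ck}R_k=0
$$
for all $k$ and some integer $C$. Then $\mu_k$ is supported in $[0,C]$, and its first moment is
$$
b_k=\int_0^CT_k(\lambda)\,d\lambda .
$$

The weights $\psi_{\lambda,k}\le\psi_\lambda\le\varphi$ are psh or identically $-\infty$, and they are nonincreasing in $\lambda$. Taking powers of sections gives $\psi_{\lambda,k}\le\psi_{\lambda,kl}$. Hence $\psi_{\lambda,j!}$ increases to $\psi_\lambda$ almost everywhere as $j\to\infty$.

### Step 1. The tails of $\mu_k$ are asymptotically at most $T$

Let $B_{k,a}=\sum_i|s_i|^2$, where $(s_i)$ is an orthonormal basis of $\mathcal F^aR_k$. At each point, $B_{k,a}$ is the maximum of $|s|^2$ over the unit ball of $\mathcal F^aR_k$. Put $M_k=\max_XB_{k,0}e^{-k\varphi}$, so that $M_k\sim N_k$ by (C). Since $\|s\|^2\le\max_X|s|^2e^{-k\varphi}\le M_k\|s\|^2$, we have
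$$
e^{k\psi_{\lambda,k}}\le B_{k,k\lambda}\le M_k\,e^{k\psi_{\lambda,k}}.\tag{3}
$$
Integrating the second inequality against $e^{-k\varphi}\omega^n/V$ gives
$$
T_k(\lambda)\le(1+o(1))\int_Xe^{k(\psi_\lambda-\varphi)}\omega^n .
$$
By dominated convergence,
$$
\limsup_{k\to\infty}T_k(\lambda)\le T(\lambda).\tag{4}
$$

We also record some elementary properties of the ray. By (3) and (C), $\psi_\lambda=\varphi$ for $\lambda\le1$. Clearly $\psi_\lambda=-\infty$ for $\lambda\ge C$. For an integer $p\ge1$, define bounded psh weights
$$
w_j=\max_{0\le i\le j}\big(\psi_{i/p}+ti/p\big)\quad(0\le j\le Cp),\qquad w=w_{Cp}.
$$
Monotonicity in $\lambda$ gives
$$
w\le\sup_\lambda(\psi_\lambda+t\lambda)\le w+t/p.\tag{5}
$$
The supremum is thus a uniform limit of bounded psh weights, and the star in the definition of $\varphi_t$ can be dropped. It follows that $\varphi_0=\varphi$, that $\varphi_t$ is convex in $t$, and that $0\le\varphi_{t+h}-\varphi_t\le Ch$ for $h>0$. So $\dot\varphi_t$ is an everywhere defined Borel function with values in $[0,C]$.

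### Step 2. A lower bound for the energy

**Lemma 3.** *Let $u$ be a bounded psh weight with $u\le\varphi+c$ for a constant $c$. Then $\mathrm{MA}(u)\ge\mathbf 1_K\,\omega^n$, where $K=\{u=\varphi+c\}$.*

*Proof.* Assume $c=0$ and work in a coordinate chart. Let $x\in K$ be a Lebesgue density point of $K$. For small $r>0$ put
$$
g_r(\zeta)=r^{-2}(u-\varphi)(x+r\zeta),\qquad|\zeta|<2 .
$$
Then $g_r\le0$, $g_r(0)=0$, and $g_r+D|\zeta|^2$ is psh for a constant $D$ independent of $r$. So the family $(g_r)$ is relatively compact in $L^1_{\rm loc}$. As $r\to0$ it tends to $0$ in measure, because $x$ is a density point. Hence $g_r\to0$ in $L^1_{\rm loc}$.

Let $\rho$ be a radial mollifier supported in the unit ball, and let $\rho_r$ be its rescaling to radius $r$. The Hessian of $(u-\varphi)*\rho_r$ at $x$ equals the Hessian of $g_r*\rho$ at $0$, which tends to $0$. Thus $dd^c(u*\rho_r)\to\omega$ almost everywhere on $K$.

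The smooth psh functions $u*\rho_r$ decrease to $u$. By (A) and Fatou's lemma, every continuous $\theta\ge0$ with compact support in the chart satisfies
$$
\int\theta\,\mathrm{MA}(u)=\lim_{r\to0}\int\theta\,\mathrm{MA}(u*\rho_r)\ge\int_K\theta\,\omega^n.\qquad\square
$$

Now $w_{j-1}\le w_j\le\varphi+tj/p$ everywhere. On $K_{j/p}$ we have $w_j=\varphi+tj/p$ and $w_j-w_{j-1}\ge t/p$. By (1) and Lemma 3,
$$
E(w_j)-E(w_{j-1})\ge\int_X(w_j-w_{j-1})\,\mathrm{MA}(w_j)\ge\frac tp\,T(j/p).
$$
Sum over $1\le j\le Cp$, use $w_0=\varphi$ and $w\le\varphi_t$, and let $p\to\infty$. Since $T$ is monotone, the Riemann sums converge, and
$$
E(\varphi_t)-E(\varphi)\ge t\int_0^CT(\lambda)\,d\lambda.\tag{6}
$$

### Step 3. An upper bound for the energy

We show that
$$
E(\varphi_t)-E(\varphi)\le tb,\qquad\text{where } b:=\liminf_{k\to\infty}b_k.\tag{7}
$$
Consider the following spaces of sections of $L^k$ over $X\times\mathbb C$:
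$$
S_k=\bigoplus_{a=0}^{Ck-1}z^a\,\mathcal F^aR_k .
$$
They satisfy $S_k\cdot S_l\subset S_{k+l}$. Comparing a sum with an integral gives $\dim S_k\le N_k+b_kk^{n+1}/n!$.

Take $m$ so large that $L^r$ is very ample for all $r\ge m$. Since $S_m\supset R_m\oplus zR_m$, the space $S_m$ embeds $X\times\mathbb C$ in a projective space. Let $Y$ be the closure of the image. The part of degree $q$ of its homogeneous coordinate ring is the span $S_m^q$ of the $q$-fold products of elements of $S_m$.

Write any large $k$ as $qm+r$ with $m\le r<2m$. Multiplication by a nonzero element of $R_r$ embeds $S_m^q$ in $S_k$. Letting $k\to\infty$ and using (D), we get
$$
\deg Y\le(n+1)\,m^{n+1}\,b .
$$

Put
$$
\Phi=\frac1m\log\sum_{a=0}^{Cm-1}|z|^{2a}B_{m,a},
$$
and let $\Phi_t$ be the weight on $L$ obtained by setting $|z|^2=e^t$. The form $m\,dd^c\Phi$ is the pull-back of a Fubini–Study form under our embedding. By Stokes' formula on a disc, (2) and (D),
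$$
\frac d{dt}E(\Phi_t)=\frac1{n+1}\int_{X\times\{|z|^2<e^t\}}(dd^c\Phi)^{n+1}\le\frac{\deg Y}{(n+1)m^{n+1}}\le b .
$$
Also $\Phi_0\le\varphi+\frac1m\log(CmM_m)$. Therefore $E(\Phi_t)\le E(\varphi)+tb+o(1)$ as $m\to\infty$.

If $p$ divides $m$, the first inequality in (3) gives
$$
\max_{0\le i\le Cp}\big(\psi_{i/p,m}+ti/p\big)\le\Phi_t .
$$
Along $m=j!$, the bounded psh weights on the left increase to $w$ almost everywhere. Hence $E(w)\le E(\varphi)+tb$ by (B). Letting $p\to\infty$ in (5) proves (7).

**Consequences of Steps 1–3.** The functions $T_k$ are uniformly bounded, so (4) gives $\int_0^C(T_k-T)^+\to0$. In particular $\limsup b_k\le\int_0^CT$. Comparing with (6) and (7), we obtain
$$
b=\lim_{k\to\infty}b_k=\int_0^CT,\qquad E(\varphi_t)=E(\varphi)+tb.\tag{8}
$$
By its definition, $b$ does not depend on $\varphi$. Moreover,
$$
\int_0^C|T_k-T|=2\int_0^C(T_k-T)^+-(b_k-b)\longrightarrow0.\tag{9}
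$$

### Step 4. The tails of the push-forward are at most $T$

Fix $t\ge0$ and $\lambda\in\mathbb R$, and put $\nu_t=(\dot\varphi_t)_*\mathrm{MA}(\varphi_t)$. We show that
$$
\nu_t((\lambda,\infty))\le T(\lambda).\tag{10}
$$
The point is that lowering $\varphi$ by $\varepsilon$ near $K_\lambda$ lowers $\varphi_t$ by $\varepsilon$ on the set $\{\dot\varphi_t>\lambda\}$.

Let $\chi:X\to[0,1]$ be smooth and equal to $1$ near $K_\lambda$. The function $\psi_\lambda-\varphi$ is upper semicontinuous and negative on the support of $1-\chi$. So for all small $\varepsilon>0$,
$$
\psi_\lambda\le\varphi-\varepsilon(1-\chi),
$$
and $\varphi'=\varphi-\varepsilon\chi$ is smooth and strictly psh. Let $\psi'_\beta$ and $\varphi'_t$ be the envelopes and the ray built from $\varphi'$ and the same filtration. Since $\varphi'\le\varphi$, we have $\varphi'_t\le\varphi_t$.

Let $\alpha\ge\lambda$ and $\beta\in\mathbb R$. Take $s\in\mathcal F^{k\alpha}R_k$ with $|s|^2\le e^{k\varphi}$, and $s'\in\mathcal F^{k\beta}R_k$ with $|s'|^2\le e^{k\varphi'}$. Then $|s|^2\le e^{k\psi_\lambda}$, so
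$$
e^{k\varepsilon/2}ss'\in\mathcal F^{k(\alpha+\beta)}R_{2k},\qquad|e^{k\varepsilon/2}ss'|^2\le e^{2k\varphi}.
$$
By the definition of the envelopes,
$$
\tfrac1k\log|s|^2+\tfrac1k\log|s'|^2+\varepsilon\le2\psi_{(\alpha+\beta)/2}\le2\varphi_t-t(\alpha+\beta).
$$
Maximize over $s$ and $s'$, and let $k=j!\to\infty$. This gives
$$
(\psi_\alpha+t\alpha)+(\psi'_\beta+t\beta)+\varepsilon\le2\varphi_t
$$
almost everywhere, hence everywhere by (A). Taking suprema over $\alpha\ge\lambda$ and over $\beta$, we get
$$
\sup_{\alpha\ge\lambda}(\psi_\alpha+t\alpha)+\varphi'_t+\varepsilon\le2\varphi_t.\tag{11}
$$

At a point $x$ with $\dot\varphi_t(x)>\lambda$, the supremum in (11) equals $\varphi_t(x)$. Indeed, for $h>0$ and $\alpha<\lambda$, convexity gives
$$
\psi_\alpha(x)+(t+h)\alpha\le\varphi_t(x)+h\lambda<\varphi_{t+h}(x).
$$
So only $\alpha\ge\lambda$ contribute to $\varphi_{t+h}(x)$. Thus $\varphi_{t+h}(x)\le\sup_{\alpha\ge\lambda}(\psi_\alpha(x)+t\alpha)+Ch$, and we let $h\to0$.

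Hence $\varphi_t-\varphi'_t$ is nonnegative on $X$ and at least $\varepsilon$ on $\{\dot\varphi_t>\lambda\}$. Now use (1), and apply (8) to both $\varphi$ and $\varphi'$:
$$
\begin{aligned}
\varepsilon\,\nu_t((\lambda,\infty))&\le\int_X(\varphi_t-\varphi'_t)\,\mathrm{MA}(\varphi_t)\le E(\varphi_t)-E(\varphi'_t)\\
&=E(\varphi)-E(\varphi')\le\varepsilon\int_X\chi\,(\omega-\varepsilon\,dd^c\chi)^n .
\end{aligned}
$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. Taking the infimum over $\chi$ proves (10).

### Conclusion

By (8) and (1), $hb\le\int_X(\varphi_{t+h}-\varphi_t)\,\mathrm{MA}(\varphi_t)$ for $h>0$. Divide by $h$ and let $h\to0$. Dominated convergence gives
$$
\int_0^CT(\lambda)\,d\lambda=b\le\int_X\dot\varphi_t\,\mathrm{MA}(\varphi_t)=\int_0^C\nu_t((\lambda,\infty))\,d\lambda .
$$
Together with (10), this forces $\nu_t((\lambda,\infty))=T(\lambda)$ for almost every $\lambda\in[0,C]$. By (9), every $f\in C^1([0,C])$ then satisfies
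$$
\int f\,d\mu_k=f(0)\,T_k(0)+\int_0^Cf'\,T_k\ \longrightarrow\ f(0)\,V+\int_0^Cf'\,T=\int f\,d\nu_t .
$$
Such $f$ are dense in the continuous functions on $[0,C]$, and the masses of the $\mu_k$ are bounded. This proves Theorem 1. $\blacksquare$

## 4. Proof of Corollary 2

It remains to recall the dictionary between test configurations and filtrations [WN]. Let $\tau$ be the coordinate on the base, and suppose first that $\mathcal L$ is a line bundle.

Invariant extension $s\mapsto\bar s$ identifies $R_k[\tau,\tau^{-1}]$ with the algebraic sections of $\mathcal L^k$ over $\mathcal X\setminus\mathcal X_0$. By flatness, $H^0(\mathcal X,\mathcal L^k)$ injects into this space. The ray of the test configuration is by definition the ray of
$$
\mathcal F^aR_k=\{s\in R_k:\ \tau^{-\lceil a\rceil}\bar s\in H^0(\mathcal X,\mathcal L^k)\}.
$$
The weight decomposition of $H^0(\mathcal X,\mathcal L^k)$ is then $\bigoplus_{a\in\mathbb Z}\tau^{-a}\mathcal F^aR_k$, where the summand indexed by $a$ has weight $a$.

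The family $\mathcal F$ is clearly multiplicative. By relative ampleness, the $\mathbb C[\tau]$-algebra $\bigoplus_kH^0(\mathcal X,\mathcal L^k)$ is generated by finitely many elements $\tau^{-a_i}\bar s_i$ of degrees $k_i\ge1$. The $s_i$ then generate $\bigoplus_kR_k$, so the linear bounds hold for any $A>\max_i|a_i|/k_i$.

For large $k$, Serre vanishing gives
$$
H^0(\mathcal X_0,\mathcal L_0^k)=H^0(\mathcal X,\mathcal L^k)/\tau H^0(\mathcal X,\mathcal L^k),
$$
so $H_{k,a}\cong\mathcal F^aR_k/\mathcal F^{a+1}R_k$. The measures in Corollary 2 are therefore the $\mu_k$, and Theorem 1 applies.

If $\mathcal L$ is only a $\mathbb Q$-line bundle, then $k$ runs over the multiples of an integer $r$ such that $\mathcal L^r$ is a line bundle. Apply the previous case to $(\mathcal X,\mathcal L^r)$ and the weight $r\varphi$, whose ray is $r\varphi_t$. Rescaling $\mathbb R$ by $1/r$ and the measures by $r^{-n}$ gives the claim. $\blacksquare$
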